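\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmGPX}{Theorem}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LG}{\mathcal{L}G}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Hilbert transforms on groups acting on CAT(0) square complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fourier multipliers, non-commutative $L_p$-spaces, Cotlar identities, CAT(0) cube complexes}
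\subjclass[2020]{Primary: 46L52, 43A22; Secondary: 20F65}

\begin{abstract}
Let $G$ be a discrete group acting on a CAT(0) square complex. We prove that the Hilbert transform associated with any half-space is completely bounded on $L_p(\LG)$ for $6/5\le p\le 6$, with an absolute constant. Nothing is assumed about the action. In particular, the translates of the hyperplane may cross in every subgroup of finite index, and the Cotlar identity may fail relative to every proper subgroup. The proof uses the fact that the error in the Cotlar identity has vanishing third moment. More generally, if the crossing graph has no odd cycle of length at most $r$, where $r\geq 3$ is odd, we reach the exponent $2r$. We deduce square function estimates for graph products over arbitrary triangle-free graphs, and a relative form of Ozawa's compactness property.
\end{abstract}

\maketitle

\section*{Introduction}

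The Hilbert transform $H$ on the real line is the Fourier multiplier with symbol $-i\,\mathrm{sgn}$. Its boundedness on $L_p(\mathbb{R})$ for $1<p<\infty$, due to M.~Riesz, says that one can project onto the frequencies in a half-line. Cotlar \cite{Cot} derived this theorem from the identity
\[
(Hf)^2=f^2+2H(f\,Hf),
\]
which turns an estimate on $L_p$ into an estimate on $L_{2p}$.

This paper concerns the analogous projections on a discrete group $G$, with the half-line replaced by a half-space of a CAT(0) cube complex on which $G$ acts. For trees they are understood through a non-commutative version of Cotlar's identity. In higher dimensions hyperplanes cross one another, and the identity is false. Our aim is to show that in dimension two the projections are nevertheless bounded for a range of exponents that includes $p=4$.

Let $\LG$ be the von Neumann algebra generated by the left regular representation $\lambda$ of $G$. A bounded function $m$ on $G$ defines the Fourier multiplier $T_m\lambda_g=m(g)\lambda_g$, and one asks whether $T_m$ is bounded on the non-commutative space $L_p(\LG)$. Mei and Ricard \cite{MR} found a Cotlar identity for free products. They used it to prove that on a free group every bounded function of the first letter is such a multiplier for $1<p<\infty$. The case $p=4$ answered a compactness question of Ozawa \cite{Oz}, and their theorem was later applied to freeness in ultraproducts \cite{HI}. Gonz\'alez-P\'erez, Parcet and Xia expressed the identity as a condition on the symbol. For discrete groups their criterion reads as follows.

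\begin{thmGPX}[{\cite[Theorem A]{GPX}}]
Let $G_0$ be a subgroup of $G$ and let $m$ be a bounded left $G_0$-invariant function such that
\begin{equation}\label{eq:cotlar}\tag{Cotlar}
\big(m(b)-m(g)\big)\big(m(g^{-1}b)-m(g^{-1})\big)=0\qquad\text{for all } g\in G\setminus G_0,\ b\in G.
\end{equation}
Then $T_m$ is bounded on $L_p(\LG)$ for $1<p<\infty$.
\end{thmGPX}

They verified \eqref{eq:cotlar} for symbols coming from actions on trees and tree-like spaces. Lu and Xia \cite{LX1} verified it for half-spaces in Coxeter complexes and buildings under a nested condition, which forbids the translates of the wall to cross. For a general Coxeter group they pass to a subgroup of finite index in which this condition holds. In \cite{LX2} they consider graph products over graphs of bounded degree. There the identity holds on long words, and the short words are controlled by a Haagerup-type inequality, which requires finite-dimensional vertex algebras.

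\subsection*{Hilbert transforms on groups acting on square complexes}
Suppose that $G$ acts by cubical automorphisms on a CAT(0) cube complex $X$. For a half-space $h$ and a vertex $v$ of $X$, put
\[
P_{h,v}\lambda_g=\begin{cases}\lambda_g,& gv\in h,\\ 0,& gv\notin h,\end{cases}
\qquad\qquad H_{h,v}=2P_{h,v}-\id .
\]
We call $H_{h,v}$ the \emph{Hilbert transform} associated with $h$ and $v$.

\begin{prob}
If $X$ is finite-dimensional, is $H_{h,v}$ bounded on $L_p(\LG)$ for some $p\neq2$, in particular for $p=4$?
\end{prob}

As far as we know, this has been open in every dimension greater than one. The methods described above do not reach the general two-dimensional case. The hyperplane bounding $h$ may cross one of its translates under every subgroup of finite index, and \eqref{eq:cotlar} may fail for every proper subgroup $G_0$; see Example \ref{ex:cubes}. Nor can one always split the hyperplanes into finitely many families without crossings, even in square complexes of bounded degree \cite{DP}. Our first result solves the problem for \emph{square complexes}, that is, for complexes of dimension at most two.

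\begin{thmA}
There is an absolute constant $C$ with the following property. If a discrete group $G$ acts on a CAT(0) square complex, then for every half-space $h$ and every vertex $v$,
\[
\big\|H_{h,v}:L_p(\LG)\to L_p(\LG)\big\|_{\mathrm{cb}}\le C,\qquad \tfrac65\le p\le 6 .
\]
\end{thmA}

The action need not be proper or cocompact, and the complex need not be locally finite. Theorem A is a special case of a statement about many half-spaces at once. The \emph{crossing graph} of a set of hyperplanes has these hyperplanes as vertices, two of them being adjacent when they cross. In a square complex it has no triangles.

\begin{thmB}
For every odd integer $r\ge3$ there is a constant $C_r$ with the following property. Let $G$ act on a CAT(0) cube complex of any dimension. Let $\mathcal K$ be a $G$-invariant set of hyperplanes whose crossing graph has no odd cycle of length at most $r$. Let $h_1,\dots,h_k$ be half-spaces bounded by members of $\mathcal K$, and let $v_1,\dots,v_k$ be vertices. Then
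\[
\big\|\big(P_{h_i,v_j}x_{ij}\big)_{i,j}\big\|_{L_p(M_k\otimes\LG)}\le C_r\big\|(x_{ij})_{i,j}\big\|_{L_p(M_k\otimes\LG)},\qquad \frac{2r}{2r-1}\le p\le 2r,
\]
for all $x_{ij}\in L_p(\LG)$.
\end{thmB}

When the crossing graph is bipartite, as for a tree or a product of two trees, this gives every $1<p<\infty$. We do not know whether Theorem A holds for $p>6$, and the Problem remains open in dimension three and higher.

Here is the idea of the proof. If $y=P_{h,v}x$, then $yy^*$ is the sum of the usual Cotlar terms and an error $Z$, whose Fourier coefficients live on crossing pairs of hyperplanes. We never estimate the projection onto those coefficients. Instead, positivity of $yy^*$ bounds the negative part of $Z$ by the Cotlar terms. Since the crossing graph has no triangles, $Z^3$ has trace zero, so the positive and negative parts of $Z$ have the same $L_3$-norm. This use of an odd moment comes from the study of nearly orthogonal vectors; see Rosenfeld \cite{Ros} and Balla, Letzter and Sudakov \cite{BLS}.

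The outcome is a bound for the $L_6$-norm of the multiplier by its $L_3$-norm, and neither is yet known to be finite. We close the argument by an induction on scales. It starts from Mizuta's polynomial bound \cite{Miz} for the Schur multipliers given by spheres.

\subsection*{Hilbert transforms on graph products}
Let $\Gamma$ be a simplicial graph, possibly infinite, with a non-trivial group $G_s$ at each vertex $s$, and let $G_\Gamma$ be the graph product. Write $L_s$ for the Fourier projection onto the elements that have a reduced expression beginning with a syllable from $G_s$. Each single $L_s$ is bounded for $1<p<\infty$; see \cite{GPX,LX1}. We obtain an estimate for the whole family that does not depend on the graph.

\begin{thmC}
There is an absolute constant $C$ such that, for every triangle-free graph $\Gamma$, all vertex groups, and every finite family $(x_s)$ in $L_p(\mathcal LG_\Gamma)$,
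\[
\Big\|\Big(\sum_s|L_sx_s|^2\Big)^{1/2}\Big\|_p\le C\,\Big\|\Big(\sum_s|x_s|^2\Big)^{1/2}\Big\|_p,\qquad \tfrac65\le p\le6 .
\]
\end{thmC}

As a second application, Corollary \ref{cor:ozawa} gives Ozawa's compactness property, relative to the stabilizer of the half-space, for every action on a CAT(0) square complex.

\section{Preliminaries}

\subsection{Non-commutative $L_p$-spaces}
Let $\tau$ be the canonical trace of $\LG$. We equip $M_k\otimes\LG$ with the trace $\tr=\mathrm{Tr}\otimes\tau$ and the norms $\|x\|_p=\tr(|x|^p)^{1/p}$. We use H\"older's inequality, duality and Riesz--Thorin interpolation for these spaces, and the fact that $0\le a\le b$ implies $\|a\|_p\le\|b\|_p$; see \cite{PX}. The completely bounded norm of a map $T$ on $L_p(\LG)$ is the supremum over $k$ of the norms of $\id\otimes T$ on $L_p(M_k\otimes\LG)$.

A \emph{polynomial} is a finite sum
\[
x=\sum_{i,g,j}x(i,g,j)\,E_{ij}\otimes\lambda_g ,
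\]
where the $E_{ij}$ are the matrix units. Polynomials are dense in $L_p$ for $p<\infty$. For two polynomials,
\begin{equation}\label{eq:product}
(xz^*)(i,g,j)=\sum_{l,b}x(i,b,l)\,\overline{z(j,g^{-1}b,l)} .
\end{equation}

\subsection{CAT(0) cube complexes}
Let $X$ be a CAT(0) cube complex and let $d$ be the graph metric on its vertex set. We regard half-spaces as sets of vertices, and we write $\wh h$ for the hyperplane bounding the half-space $h$. We need the following standard facts \cite{Sag,Che,CN,Nica}.

\begin{enumerate}
\item[(F1)] The distance $d(u,u')$ is the number of hyperplanes separating $u$ from $u'$. In particular, exactly one hyperplane separates the endpoints of an edge.
\item[(F2)] Any three vertices have a median. A half-space contains the median if and only if it contains at least two of the three vertices.
\item[(F3)] Two hyperplanes $\wh h,\wh h'$ cross if and only if the four quadrants $h\cap h'$, $h\setminus h'$, $h'\setminus h$ and $h^c\cap h'^c$ are non-empty. The dimension of $X$ is the supremum of the sizes of families of pairwise crossing hyperplanes.
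\item[(F4)] Let $G$ act on $X$ and let $\mathcal K$ be a $G$-invariant set of hyperplanes. There are a CAT(0) cube complex $X_{\mathcal K}$ with a $G$-action and an equivariant map $\pi$ from the vertices of $X$ to those of $X_{\mathcal K}$, such that $h\mapsto\pi^{-1}(h)$ is a bijection from the half-spaces of $X_{\mathcal K}$ onto the half-spaces bounded by members of $\mathcal K$. This bijection preserves crossing in both directions.
\end{enumerate}

The complex in (F4) is dual to the space with walls defined by $\mathcal K$.

Let $\mathcal E$ be the set of oriented edges of $X$. An edge $e$ has an origin $o_e$ and a terminus $t_e$. We denote by $h_e$ the half-space that contains $t_e$ but not $o_e$.

\subsection{Multipliers defined by kernels}
The \emph{Schur norm} $\|\kappa\|_S$ of a kernel $\kappa$ on a set is the infimum of $\sup_e\|\xi(e)\|\,\sup_f\|\eta(f)\|$ over all Hilbert space factorizations $\kappa(e,f)=\langle\xi(e),\eta(f)\rangle$. It is a norm, and it is submultiplicative for the pointwise product.

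Let $G$ act on $X$. A \emph{frame} is a finite sequence $e_1,\dots,e_k$ in $\mathcal E$, with repetitions allowed. Given a frame, we write $o_i=o_{e_i}$, $h_i=h_{e_i}$ and $\M=M_k\otimes\LG$. A $G$-invariant kernel $\kappa$ on $\mathcal E$ then acts on the polynomials of $\M$ by
\[
(T_\kappa x)(i,g,j)=\kappa(e_i,ge_j)\,x(i,g,j).
\]
Clearly $\|T_\kappa\|_{2\to2}\le\sup|\kappa|$. The next lemma is the usual transfer from Schur multipliers to Fourier multipliers \cite{BF}.

\begin{lem}\label{lem:schur}
For every frame and $1\le p\le\infty$ we have $\|T_\kappa\|_{p\to p}\le\|\kappa\|_S$. If $\kappa$ is positive definite and equal to $1$ on the diagonal, then $T_\kappa$ is a positive contraction.
\end{lem}

\begin{proof}
Represent $\M$ on $\ell_2(\{1,\dots,k\}\times G)$. The entry of $x$ in position $((i,a),(j,b))$ is $x(i,ab^{-1},j)$, and $\kappa(e_i,ab^{-1}e_j)=\kappa(a^{-1}e_i,b^{-1}e_j)$. So $T_\kappa$ is the restriction of a Schur multiplier of norm at most $\|\kappa\|_S$, which is positive if $\kappa$ is positive definite. This settles $p=\infty$.

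The transposed kernel $\kappa'$ has the same Schur norm, and $\tr(T_\kappa(x)z)=\tr(xT_{\kappa'}(z))$. This gives $p=1$, and interpolation gives the other exponents.
\end{proof}

\section{Hilbert transforms on groups acting on square complexes}

Throughout this section $G$ acts on a CAT(0) square complex $X$ with at least one edge. We study the operators
\[
T=T_\mu,\quad \mu(e,f)=\one[o_f\in h_e],\qquad\qquad T^{\op}x=(T(x^*))^* .
\]
Thus $T$ multiplies the coefficient $x(i,g,j)$ by $\one[go_j\in h_i]$, and $T^{\op}$ multiplies it by $\one[o_i\in gh_j]$. In other words, $T$ applies $P_{h_i,o_j}$ to the $(i,j)$ entry.

A polynomial $x$ has \emph{degree at most $n$} if $x(i,g,j)=0$ whenever $d(o_i,go_j)>n$. Adjoints and the maps $T_\kappa$ do not increase the degree. By \eqref{eq:product} and the triangle inequality, degrees are subadditive under products. For real $n\ge1$, let $K_p(n)$ be the least constant $K\ge1$ such that
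\[
\|Tx\|_p\le K\|x\|_p
\]
for all frames and all polynomials of degree at most $n$. The same bound then holds for $T^{\op}$. The function $K_p$ is non-decreasing, and we shall see in \eqref{eq:apriori} that it is finite.

\subsection{The Cotlar identity with an error term}

We begin with the geometric reason for \eqref{eq:cotlar}. It is the cubical form of the argument given in \cite{GPX} for trees and in \cite{LX1} for nested walls, applied to a single pair of hyperplanes.

\begin{lem}\label{lem:nested}
Let $e,f\in\mathcal E$ and let $u$ be a vertex. Suppose that
\[
\big(\one[u\in h_e]-\one[o_f\in h_e]\big)\big(\one[u\in h_f]-\one[o_e\in h_f]\big)\neq0 .
\]
Then either $h_e=h_f$, or $\wh h_e$ and $\wh h_f$ cross.
\end{lem}

\begin{proof}
Let $A$ be the side of $\wh h_e$ that does not contain $o_f$, and let $B$ be the side of $\wh h_f$ that does not contain $o_e$. The hypothesis says that $u\in A\cap B$. If $h_f=h_e^c$, then $A=h_e^c$ and $B=h_e$, which is impossible. So we may assume that the two hyperplanes are distinct.

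By (F1), both endpoints of $e$ lie in $B^c$, so $B^c$ meets $A$ and $A^c$. Likewise both endpoints of $f$ lie in $A^c$, so $A^c$ meets $B$. All four quadrants are therefore non-empty.
\end{proof}

Let $\mathbb E$ be the multiplier whose kernel is $\one[h_e=h_f]$. This kernel is the indicator of an equivalence relation, so $\mathbb E$ is a positive contraction by Lemma \ref{lem:schur}. The terms $N$ and $\mathbb E(yy^*)$ below are those of the identity of Mei and Ricard \cite{MR}.

\begin{prop}\label{prop:cotlar}
Let $x$ be a polynomial, let $y=Tx$, and put
\[
N=T(xy^*)+T^{\op}(yx^*)-TT^{\op}(xx^*),\qquad Z=yy^*-N-\mathbb E(yy^*).
\]
Then the following statements hold:
\begin{enumerate}
\item[(i)] $N$ and $Z$ are self-adjoint, and $0\le \mathbb E(yy^*)\le \mathbb E(xx^*)$.
\item[(ii)] $Z(i,g,j)=0$ unless $\wh h_i$ and $g\wh h_j$ cross.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $(i,g,j)$ and put $a=\one[go_j\in h_i]$ and $c=\one[o_i\in gh_j]$. For $(l,b)$ as in \eqref{eq:product}, put
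\[
\alpha=\one[bo_l\in h_i],\qquad\beta=\one[bo_l\in gh_j],\qquad w=x(i,b,l)\,\overline{x(j,g^{-1}b,l)} .
\]
Summing over $(l,b)$, we have
\[
(yy^*)(i,g,j)=\sum\alpha\beta\,w,\qquad N(i,g,j)=\sum(a\beta+c\alpha-ac)\,w .
\]
Hence
\begin{equation}\label{eq:defect}
(yy^*-N)(i,g,j)=\sum(\alpha-a)(\beta-c)\,w .
\end{equation}

(i) The first two terms of $N$ are adjoint to each other. The third is self-adjoint because $T$ and $T^{\op}$ commute. So $N$ and $Z$ are self-adjoint. If $h_i=gh_j$, then $\alpha=\beta$ and $\alpha\beta+(1-\alpha)(1-\beta)=1$. It follows that
\[
\mathbb E(yy^*)+\mathbb E\big((x-y)(x-y)^*\big)=\mathbb E(xx^*),
\]
and both terms on the left are positive.

(ii) Suppose that $\wh h_i$ and $g\wh h_j$ do not cross. If $h_i=gh_j$, then $a=c=0$. So the coefficient of $N$ vanishes, while those of $yy^*$ and $\mathbb E(yy^*)$ agree. If $h_i\ne gh_j$, the coefficient of $\mathbb E(yy^*)$ vanishes. So does every term of \eqref{eq:defect}, by Lemma \ref{lem:nested} with $e=e_i$, $f=ge_j$ and $u=bo_l$.
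\end{proof}

\subsection{An odd moment of the error term}

\begin{lem}\label{lem:odd}
Let $r$ be an odd positive integer, and let $B,Z\in\M$ be self-adjoint with $B+Z\ge0$ and $\tr(Z^r)=0$. Then $\|B+Z\|_r\le2\|B\|_r$.
\end{lem}

\begin{proof}
Write $Z=Z_+-Z_-$ and let $q$ be the support projection of $Z_-$. From $q(B+Z)q\ge0$ we get $0\le Z_-\le qBq$, so $\|Z_-\|_r\le\|B\|_r$. Since $r$ is odd, $0=\tr(Z^r)=\|Z_+\|_r^r-\|Z_-\|_r^r$. Thus $\|Z_+\|_r\le\|B\|_r$ as well. The conclusion follows from $0\le B+Z\le B+Z_+$.
\end{proof}

\begin{prop}\label{prop:doubling}
Let $r\ge3$ be odd, and suppose that the crossing graph of $X$ has no odd cycle of length at most $r$. Then
\[
K_{2r}(n)\le5\,K_r(2n)\qquad\text{for all }n\ge1 .
\]
\end{prop}

\begin{proof}
Let $x$ have degree at most $n$, and keep the notation of Proposition \ref{prop:cotlar}. We have
\[
\tr(Z^r)=\sum_{i_1,\dots,i_r}\ \sum_{g_1\cdots g_r=1}Z(i_1,g_1,i_2)\,Z(i_2,g_2,i_3)\cdots Z(i_r,g_r,i_1).
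\]
If some term is non-zero, then by Proposition \ref{prop:cotlar}(ii) the hyperplanes
\[
\wh h_{i_1},\quad g_1\wh h_{i_2},\quad g_1g_2\wh h_{i_3},\quad\dots,\quad g_1\cdots g_{r-1}\wh h_{i_r},\quad \wh h_{i_1}
\]
form a closed walk of length $r$ in the crossing graph. Such a walk contains an odd cycle of length at most $r$. Therefore $\tr(Z^r)=0$.

Put $K=K_r(2n)$ and $B=N+\mathbb E(yy^*)$. The polynomials $xy^*$, $yx^*$ and $xx^*$ have degree at most $2n$. By H\"older's inequality and Proposition \ref{prop:cotlar}(i),
\[
\|B\|_r\le2K\|x\|_{2r}\|y\|_{2r}+(K^2+1)\|x\|_{2r}^2 .
\]
Since $yy^*=B+Z$ and $K\ge1$, Lemma \ref{lem:odd} gives
\[
\|y\|_{2r}^2\le4K\|x\|_{2r}\|y\|_{2r}+4K^2\|x\|_{2r}^2 .
\]
Hence $\|y\|_{2r}\le(2+2\sqrt2)K\|x\|_{2r}\le 5K\|x\|_{2r}$.
\end{proof}

\subsection{Interpolation for polynomials of bounded degree}

If $T$ were known to be bounded on $L_{2r}$, then Proposition \ref{prop:doubling} and interpolation with $L_2$ would bound its norm. In this subsection we prove a substitute for interpolation that involves only the constants $K_p(n)$. Its starting point is a result of Mizuta \cite{Miz}. We include a proof because we need a constant independent of $X$.

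\begin{lem}\label{lem:spheres}
For every integer $l\ge0$, the kernel $\one[d(u,u')=l]$ on the vertices of $X$ has Schur norm at most $4(l+1)^2$.
\end{lem}

\begin{proof}
Fix a vertex $w$. Let $\Hs(u)$ be the finite set of half-spaces that contain $u$ but not $w$, and write $z\le u$ if $\Hs(z)\subseteq\Hs(u)$.

By (F3), two members of $\Hs(u)$ are either nested or bounded by crossing hyperplanes. By Dilworth's theorem, $\Hs(u)$ is a disjoint union of two chains, one of which may be empty. If $z\le u$, then $\Hs(z)$ is closed under passing to larger members of $\Hs(u)$. So $z$ is determined by the number of members of each chain that it omits, and these two numbers add up to $d(z,u)$. Consequently, there are at most $s+1$ vertices $z\le u$ with $d(z,u)=s$.

For $z\le u$, let
\[
A(z,u)=\{h_e:\ o_e=z,\ u\in h_e\}\subseteq\Hs(u)\setminus\Hs(z).
\]
If $h_e,h_f$ are distinct members of this set, then $z,t_e,t_f,u$ lie in four different quadrants, so $\wh h_e$ and $\wh h_f$ cross. Hence $|A(z,u)|\le2$.

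Let $c$ be the median of $w,u,u'$. By (F2) and (F1),
\[
\Hs(c)=\Hs(u)\cap\Hs(u'),\qquad d(u,u')=d(c,u)+d(c,u').
\]
Suppose that $z\le u$ and $z\le u'$, that is, $z\le c$. If $z=c$, then $A(z,u)\cap A(z,u')$ is empty. If $z\ne c$, the first edge of a geodesic from $z$ to $c$ gives a member of this intersection. Therefore
\[
\one[z=c]=\sum_{F\subseteq A(z,u)\cap A(z,u')}(-1)^{|F|}.
\]
For a vertex $z$ and a finite set $F$ of half-spaces, put
\[
\varphi_s(u;z,F)=\one\big[z\le u,\ d(z,u)=s,\ F\subseteq A(z,u)\big].
\]
We have shown that
\[
\one[d(u,u')=l]=\sum_{s=0}^l\sum_{z,F}(-1)^{|F|}\varphi_s(u;z,F)\,\varphi_{l-s}(u';z,F).
\]
For fixed $u$, at most $4(s+1)$ pairs $(z,F)$ satisfy $\varphi_s(u;z,F)=1$. So each of the $l+1$ inner sums has Schur norm at most $4(l+1)$.
\end{proof}

Let $\Pi_l$ be the multiplier with kernel $\one[d(o_e,o_f)=l]$. By (F1), the kernel of $T\Pi_l$ is
\[
\one[d(o_e,o_f)=l]\cdot\one[d(t_e,o_f)=l-1].
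\]
Lemmas \ref{lem:schur} and \ref{lem:spheres} now give, for every frame and every $p$,
\begin{equation}\label{eq:sphere}
\|\Pi_l\|_{p\to p}\le16(l+1)^4,\qquad\|T\Pi_l\|_{p\to p}\le16(l+1)^4 .
\end{equation}
Summing over $l\le n$, we obtain
\begin{equation}\label{eq:apriori}
K_p(n)\le\sum_{l\le n}16(l+1)^4\le512\,n^5 .
\end{equation}

By (F1), the metric $d$ is the square of a Hilbert space distance. By Schoenberg's theorem, $\exp(-t\,d(o_e,o_f))$ is then a positive definite kernel for $t>0$. The associated multiplier $S_t$ is a contraction on every $L_p$.

\begin{prop}\label{prop:interp}
Let $r>2$, $\theta=\frac{r-2}{r-1}$ and $\delta>0$. There is a constant $A_\delta\ge1$, depending only on $\delta$, such that
\[
K_r(n)\le A_\delta\,K_{2r}\big(n^{1+2\delta}\big)^{\theta}\qquad\text{for all } n\ge1 .
\]
\end{prop}

\begin{proof}
Fix a frame and put
\[
J=\lceil5/\delta\rceil,\qquad t=n^{-1-\delta},\qquad L=n^{1+2\delta},\qquad R=\id-(\id-S_t)^J .
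\]
Then $\|R\|_{p\to p}\le1+2^J$ for every $p$. On polynomials, $R=\sum_l\rho(l)\Pi_l$, where
\[
\rho(l)=1-(1-e^{-tl})^J,\qquad 0\le\rho(l)\le\min\{1,Je^{-tl}\}.
\]

We first estimate $TR$ on polynomials of arbitrary degree. If $l>L$, then $n^{1+\delta}<l^{(1+\delta)/(1+2\delta)}$, so $tl>l^{\delta/(1+2\delta)}$. Hence
\[
\sum_{l>L}16(l+1)^4\rho(l)\le\sigma:=16J\sum_{l\ge1}(l+1)^4\exp\big(-l^{\delta/(1+2\delta)}\big)<\infty ,
\]
and $\sigma$ depends only on $\delta$. For a polynomial $z$, write $Rz=z_0+z_1$ with $z_1=\sum_{l>L}\rho(l)\Pi_lz$. By \eqref{eq:sphere}, both $\|z_1\|_{2r}$ and $\|Tz_1\|_{2r}$ are at most $\sigma\|z\|_{2r}$. The polynomial $z_0$ has degree at most $L$, and $\|z_0\|_{2r}\le(1+2^J+\sigma)\|z\|_{2r}$. It follows that
\[
\|TR\|_{2r\to2r}\le(1+2^J+2\sigma)\,K_{2r}(L).
\]
We also have $\|TR\|_{2\to2}\le1$. Since $\frac1r=\frac{1-\theta}2+\frac\theta{2r}$, interpolation gives
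\[
\|TR\|_{r\to r}\le(1+2^J+2\sigma)\,K_{2r}(L)^\theta .
\]

Now let $x$ have degree at most $n$. For $l\le n$ we have $1-\rho(l)\le(tn)^J\le n^{-5}$. So \eqref{eq:sphere} and \eqref{eq:apriori} give
\[
\|Tx-TRx\|_r\le\sum_{l\le n}(1-\rho(l))\,\|T\Pi_lx\|_r\le512\,\|x\|_r .
\]
The proposition follows with $A_\delta=513+2^J+2\sigma$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem B]
By (F4) we may replace the complex by $X=X_{\mathcal K}$ and each $v_j$ by $\pi(v_j)$, without changing the operators $P_{h_i,v_j}$. The crossing graph of $X$ has no odd cycle of length at most $r$. In particular it has no triangle, so $X$ is a square complex by (F3).

Put
\[
\theta=\frac{r-2}{r-1},\qquad\delta=\frac1{3(r-1)},\qquad\gamma=1+3\delta=\frac r{r-1}.
\]
Then $\gamma\theta=r(r-2)/(r-1)^2<1$. For $n\ge n_0:=2^{(1+2\delta)/\delta}$ we have $(2n)^{1+2\delta}\le n^\gamma$. Propositions \ref{prop:doubling} and \ref{prop:interp} therefore give
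\[
K_{2r}(n)\le5A_\delta\,K_{2r}(n^\gamma)^\theta,\qquad n\ge n_0 .
\]
Iterating $j$ times and using \eqref{eq:apriori}, we obtain
\[
K_{2r}(n)\le(5A_\delta)^{1+\theta+\dots+\theta^{j-1}}K_{2r}\big(n^{\gamma^j}\big)^{\theta^j}\le(5A_\delta)^{r-1}\,512^{\theta^j}\,n^{5(\gamma\theta)^j}.
\]
Letting $j\to\infty$ shows that $K_{2r}(n)\le C_r:=(5A_\delta)^{r-1}$ for all $n\ge n_0$. Every polynomial has finite degree, so $\|T\|_{2r\to2r}\le C_r$ for every frame. The operator $T$ is an orthogonal projection on $L_2$. By interpolation and duality,
\[
\|T\|_{p\to p}\le C_r,\qquad\frac{2r}{2r-1}\le p\le2r .
\]

Finally, choose a frame $e_1,\dots,e_{2k}$ with $h_{e_i}=h_i$ and $o_{e_{k+j}}=v_j$ for $1\le i,j\le k$. On the upper right $k\times k$ corner of $M_{2k}\otimes\LG$, the operator $T$ is $(x_{ij})\mapsto(P_{h_i,v_j}x_{ij})$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem A]
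By (F3), the crossing graph of a square complex has no triangle. Apply Theorem B with $r=3$, with $\mathcal K$ the set of all hyperplanes, and with $h_i=h$ and $v_j=v$ for all $i,j$. Since $k$ is arbitrary, $\|P_{h,v}\|_{\mathrm{cb}}\le C_3$, and we may take $C=2C_3+1$.
\end{proof}

\section{Applications and examples}

\subsection{Graph products}\label{sec:graph}
For a clique $c$ of $\Gamma$, possibly empty, let $G_c$ be the subgroup of $G_\Gamma$ generated by the $G_s$ with $s\in c$. The group $G_\Gamma$ acts on a CAT(0) cube complex $X_\Gamma$ whose vertices are the cosets $gG_c$ and whose edges join $gG_c$ to $gG_{c\cup\{s\}}$. Its dimension is the supremum of the sizes of the cliques \cite{Dav,Mei}. Let $o$ be the vertex $\{1\}$, let $e_s$ be the edge from $o$ to $G_s$, and write $h_s=h_{e_s}$.

\begin{proof}[Proof of Theorem C]
Since $\Gamma$ is triangle-free, $X_\Gamma$ is a square complex. We claim that $L_s=P_{h_s,o}$. Let $|\cdot|$ be the syllable length and fix $g\in G_\Gamma$. The function
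\[
f(aG_c)=|c|+2\min_{b\in aG_c}|b^{-1}g|
\]
vanishes at $go$ and changes by exactly one along each edge. Moreover, $aG_c$ can be joined to $go$ by a path of length $f(aG_c)$: descend to a minimizing $b$, and then use two edges for each syllable of $b^{-1}g$. Hence $f=d(\cdot,go)$.

Now $go\in h_s$ if and only if $f(G_s)<f(o)$. This means that $|b^{-1}g|<|g|$ for some $b\in G_s$, that is, $g$ has a reduced expression beginning in $G_s$. The claim follows.

It remains to apply Theorem B with $r=3$, the half-spaces $h_s$, and all $v_j=o$, to the matrix whose only non-zero column is $(x_s)_s$.
\end{proof}

\subsection{Compactness of commutators}
The next corollary is deduced from Theorem A in the way that was proposed in \cite{Oz} and carried out in \cite{MR} for free groups.

\begin{cor}\label{cor:ozawa}
Let $G$ act on a CAT(0) square complex and let $P=P_{h,v}$. Let $G_h$ be the stabilizer of $h$, and let $E_h$ be the trace-preserving conditional expectation onto $\mathcal LG_h$. Let $p>2$ and $a\in\LG$. If $(x_n)$ is bounded in $L_p(\LG)$ and $\|E_h(x_n\lambda_g)\|_2\to0$ for every $g\in G$, then
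\[
\|P(x_na)-P(x_n)a\|_2\longrightarrow0 .
\]
If $G_h$ is finite, the map $x\mapsto P(xa)-P(x)a$ is compact from $L_p(\LG)$ to $L_2(\LG)$.
\end{cor}

\begin{proof}
We may assume that $p\le6$. Define $q<\infty$ by $\frac1p+\frac1q=\frac12$. By Theorem A and H\"older's inequality,
\[
\|P(xa)-P(x)a\|_2\le(1+C_3)\|x\|_p\|a\|_q .
\]
Polynomials are dense in $L_q$, so it suffices to treat $a=\lambda_g$. In this case
\[
P(\lambda_b\lambda_g)-P(\lambda_b)\lambda_g=\big(\one[gv\in b^{-1}h]-\one[v\in b^{-1}h]\big)\lambda_{bg}.
\]
Only finitely many half-spaces separate $v$ from $gv$. So the right side vanishes for $b$ outside finitely many cosets $G_hb_1,\dots,G_hb_m$. Therefore
\[
\|P(x\lambda_g)-P(x)\lambda_g\|_2^2\le\sum_{l=1}^m\|E_h(x\lambda_{b_l}^*)\|_2^2 .
\]
This proves the first assertion. If $G_h$ is finite, it also shows that the commutator with $\lambda_g$ has finite rank, which gives the second.
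\end{proof}

\subsection{Examples and counterexamples}

\begin{ex}\label{ex:cubes}
Consider the two-generated group
\[
G=\big\langle s,t:\ s^2=1,\ \ [s,\,t^{n^3}st^{-n^3}]=1\ \text{ for all } n\ge1\big\rangle .
\]
Put $s_j=t^jst^{-j}$. Let $\Gamma$ be the graph on $\mathbb Z$ in which two integers are adjacent when their difference is a non-zero cube. Then $G=W\rtimes\langle t\rangle$, where $W=\langle s_j:j\in\mathbb Z\rangle$ is the graph product of copies of $\mathbb Z/2$ over $\Gamma$.

By Euler's case of Fermat's last theorem, $\Gamma$ has no triangle. So $G$ acts on the square complex $X_\Gamma$ of Subsection \ref{sec:graph}, with $t$ fixing $o$ and $th_j=h_{j+1}$. The symbol $m$ of $P_{h_0,o}$ equals $1$ at $wt^j$ if $w\in W$ has a reduced expression beginning with $s_0$, and equals $0$ otherwise. By Theorem A, $T_m$ is completely bounded for $6/5\le p\le6$.

This symbol does not satisfy \eqref{eq:cotlar} for any proper subgroup $G_0$. Indeed, take $b=s_0s_1$, so that $m(b)=1$, and note that $s_0$ commutes with $s_{\pm1}$.
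\begin{itemize}
\item For $g=t$ we have $m(g)=m(g^{-1})=0$ and $m(g^{-1}b)=m(s_{-1}s_0t^{-1})=1$.
\item For $g=s_1t$ we have $m(g)=0$, $m(g^{-1})=m(s_0t^{-1})=1$ and $m(g^{-1}b)=m(s_{-1}t^{-1})=0$.
\end{itemize}
Thus $G_0$ would have to contain $t$ and $s_1t$, and these elements generate $G$.

Passing to a subgroup of finite index does not remove the crossings. Such a subgroup contains $t^n$ for some $n\ge1$, and hence $t^{n^3}$. The hyperplanes $\wh h_0$ and $t^{n^3}\wh h_0=\wh h_{n^3}$ cross, because the edges $e_0$ and $e_{n^3}$ span a square.
\end{ex}

\begin{ex}
Some restriction on crossings is needed in Theorem B. Let $G$ be trivial and let $X$ be a single cube of dimension $D$, where $D$ is a power of two. Take $h_i$ to be the set of vertices whose $i$-th coordinate is $1$. For a suitable choice of $v_1,\dots,v_D$, the matrix $U=(2\cdot\one[v_j\in h_i]-1)_{i,j}$ is a Hadamard matrix.

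The map $(x_{ij})\mapsto(H_{h_i,v_j}x_{ij})$ sends $U$, whose Schatten $p$-norm is $D^{1/2+1/p}$, to the all-ones matrix, whose norm is $D$. So for $p>2$ its norm is at least $D^{1/2-1/p}$.
\end{ex}

\begin{rem}
The bound on $p$ enters only through the vanishing of $\tr(Z^r)$ in Proposition \ref{prop:doubling}. To go beyond $p=6$ in all square complexes by this method, one would have to control the contribution of longer odd cycles of the crossing graph. In dimension three one would already have to control the triangles. We have not been able to do either.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BLS} I.~Balla, S.~Letzter and B.~Sudakov, \emph{Orthonormal representations of $H$-free graphs}, Discrete Comput. Geom. \textbf{64} (2020), 654--670.

\bibitem{BF} M.~Bo\.zejko and G.~Fendler, \emph{Herz--Schur multipliers and completely bounded multipliers of the Fourier algebra of a locally compact group}, Boll. Un. Mat. Ital. A (6) \textbf{3} (1984), 297--302.

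\bibitem{CN} I.~Chatterji and G.~Niblo, \emph{From wall spaces to CAT(0) cube complexes}, Internat. J. Algebra Comput. \textbf{15} (2005), 875--885.

\bibitem{Che} V.~Chepoi, \emph{Graphs of some CAT(0) complexes}, Adv. in Appl. Math. \textbf{24} (2000), 125--179.

\bibitem{Cot} M.~Cotlar, \emph{A unified theory of Hilbert transforms and ergodic theorems}, Rev. Mat. Cuyana \textbf{1} (1955), 105--167.

\bibitem{DP} J.~Davies and H.~Petyt, \emph{CAT(0) square complexes that do not embed into finite products of trees}, arXiv:2609.17285.

\bibitem{Dav} M.~W.~Davis, \emph{Buildings are CAT(0)}, in: Geometry and cohomology in group theory, London Math. Soc. Lecture Note Ser. 252, Cambridge Univ. Press, 1998, 108--123.

\bibitem{GPX} A.~M.~Gonz\'alez-P\'erez, J.~Parcet and R.~Xia, \emph{Noncommutative Cotlar identities for groups acting on tree-like structures}, arXiv:2209.05298.

\bibitem{HI} C.~Houdayer and A.~Ioana, \emph{Asymptotic freeness in tracial ultraproducts}, Forum Math. Sigma \textbf{12} (2024).

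\bibitem{LX1} X.-Q.~Lu and R.~Xia, \emph{Hilbert transforms on Coxeter groups and groups acting on buildings}, arXiv preprint, 2025.

\bibitem{LX2} X.-Q.~Lu and R.~Xia, \emph{Hilbert transforms on graph products of finite von Neumann algebras}, arXiv:2607.00194.

\bibitem{MR} T.~Mei and \'E.~Ricard, \emph{Free Hilbert transforms}, Duke Math. J. \textbf{166} (2017), 2153--2182.

\bibitem{Mei} J.~Meier, \emph{When is the graph product of hyperbolic groups hyperbolic?}, Geom. Dedicata \textbf{61} (1996), 29--41.

\bibitem{Miz} N.~Mizuta, \emph{A Bo\.zejko--Picardello type inequality for finite-dimensional CAT(0) cube complexes}, J. Funct. Anal. \textbf{254} (2008), 760--772.

\bibitem{Nica} B.~Nica, \emph{Cubulating spaces with walls}, Algebr. Geom. Topol. \textbf{4} (2004), 297--309.

\bibitem{Oz} N.~Ozawa, \emph{A comment on free group factors}, Banach Center Publ. \textbf{89} (2010), 241--245.

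\bibitem{PX} G.~Pisier and Q.~Xu, \emph{Non-commutative $L^p$-spaces}, in: Handbook of the geometry of Banach spaces, Vol.~2, North-Holland, 2003, 1459--1517.

\bibitem{Ros} M.~Rosenfeld, \emph{Almost orthogonal lines in $E^d$}, in: Applied geometry and discrete mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4, Amer. Math. Soc., 1991, 489--492.

\bibitem{Sag} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. (3) \textbf{71} (1995), 585--617.

\end{thebibliography}

\end{document}
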